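\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\conj}[1]{\overline{#1}}
\numberwithin{equation}{section}

\title{\textsc{Zeros of harmonic mappings close to degenerate poles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a harmonic mapping $f=h+\conj g$ with a pole of order $n$. If the leading Laurent coefficients of $h$ and $g$ differ in modulus and $|\eta|$ is large, then $f-\eta$ has $n$ zeros near the pole, and S\`ete and Zur gave initial points from which Newton's method finds them. We remove the assumption on the coefficients. For all large $|\eta|$, with no excluded directions, we count the zeros exactly and construct initial points from which the harmonic Newton iteration finds all of them, singular zeros included. The valence at the pole is $n+d$, where $d=0$ or $d$ is a divisor of $n$ with $d\le n/3$, and all these values occur. In particular, the valence is at most $4n/3$. We also treat logarithmic terms, and singularities at which $h$ and $g$ have poles but $f$ has no limit.
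\end{abstract}

\paragraph*{Keywords:} Harmonic mappings; poles; valence; Newton's method; singular zeros.

\paragraph*{Mathematics Subject Classification (2020):} 31A05; 30C55; 65E05; 65H10.

\section{Introduction}

We are concerned with the zeros of $f-\eta$ near $z_0$, where $|\eta|$ is large and $f$ is a harmonic mapping of the form
\begin{equation}\label{eq:f}
\begin{gathered}
f(z)=h(z)+\conj{g(z)}+\Lambda\log|z-z_0|,\\
h(z)=\sum_{k=-n}^\infty a_k(z-z_0)^k,\qquad g(z)=\sum_{k=-n}^\infty b_k(z-z_0)^k,
\end{gathered}
\end{equation}
with $n\ge1$, $(a_{-n},b_{-n})\ne(0,0)$ and $\Lambda\in\C$.

For $|a_{-n}|\ne|b_{-n}|$ and $\Lambda=0$, S\`ete and Zur \cite[Thm.~4.3]{SZ20} proved that Newton's method converges to $n$ distinct zeros from $n$ explicit initial points. They later showed that there are no further zeros near $z_0$, admitted the logarithmic term, and made this result the first step of a continuation method; see \cite[Thm.~3.6]{SZ21} and \cite[Thm.~3.2]{SZ22}. All these theorems exclude the \emph{degenerate} case $|a_{-n}|=|b_{-n}|$. In that case the critical set accumulates at $z_0$, and $f$ may or may not tend to infinity; see Suffridge and Thompson \cite{ST00} and \cite[Sect.~2.2]{SZ21}. Related work concerns the local behavior at critical points where $f$ is finite \cite{Lyz92,EGLT,LS}, and the regions of constant valence cut out by critical values and cluster values \cite{Neu05}.

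Here we treat the degenerate case. At a pole we determine the number of zeros for every large $|\eta|$ (Theorem~\ref{thm:count}). This number can exceed $n$, but its maximum can do so only by a divisor of $n$. The resulting sharp bound is $4n/3$ for $\Lambda=0$ and $2n$ in general. We then construct at most that many initial points from which Newton's method finds every zero near the pole (Theorem~\ref{thm:newton}). The threshold for $|\eta|$ does not depend on the direction of $\eta$, and $\eta$ may lie on a caustic. With more initial points, the convergence theorem holds for every $f$ in \eqref{eq:f} whose Jacobian is not identically zero, that is, whenever the iteration makes sense.

As in \cite{SZ20}, the initial points come from a truncated equation. Ours reduces to equations in one real variable, and in the generic degenerate case we also give initial points in closed form. The count is carried out along the level curves of one component of $f$, an approach familiar from the construction of harmonic polynomials with many zeros \cite{Wil98,LeeSaez}. For convergence at singular and nearly singular zeros we use an invariant cone. This idea goes back to Reddien \cite{Red78}; see also \cite{Gri80,DK85}.

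Section~\ref{sec:background} contains the known result and two convergence criteria. In Section~\ref{sec:normal} we derive a normal form and study its critical points. The zeros are counted in Section~\ref{sec:count} and computed in Section~\ref{sec:newton}. Section~\ref{sec:outlook} lists what remains open.

\section{Mathematical background}\label{sec:background}

\subsection{Harmonic mappings}

Let $f$ be as in \eqref{eq:f}. We call $n$ the \emph{order} of the singularity, and $z_0$ a \emph{pole} if $f(z)\to\infty$ as $z\to z_0$. The \emph{valence} of $f$ at $z_0$ is
\[
\lim_{\rho\to0}\ \sup_{\eta\in\C}\ \#\{z:0<|z-z_0|<\rho,\ f(z)=\eta\}.
\]
By zeros \emph{near} $z_0$ we mean zeros in a fixed small punctured neighborhood. They tend to $z_0$ uniformly as $\eta\to\infty$, so the choice of the neighborhood does not matter. A zero is \emph{singular} if the Jacobian $J_f=|\partial_zf|^2-|\partial_{\conj z}f|^2$ vanishes there.

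The \emph{harmonic Newton iteration} \cite{SZ20} for $f-\eta$ is the iteration of
\[
z\mapsto z-\frac{\conj{\partial_zf(z)}\,(f(z)-\eta)-\partial_{\conj z}f(z)\,\conj{(f(z)-\eta)}}{J_f(z)}.
\]
This is Newton's method on $\R^2$ in complex notation. The \emph{basin} of a zero is the set of initial points whose iterates are defined and converge to it. The non-degenerate case is covered by the following result.

\begin{theorem}[{\cite[Thm.~4.3]{SZ20}, \cite[Thm.~3.2]{SZ22}}]\label{thm:known}
Let $|a_{-n}|\ne|b_{-n}|$ and $c=\eta-a_0-\conj{b_0}$. If $|\eta|$ is large enough, then $f-\eta$ has exactly $n$ zeros near $z_0$. The harmonic Newton iteration converges to them from the $n$ solutions of
\[
(z-z_0)^n=\frac{|a_{-n}|^2-|b_{-n}|^2}{\conj{a_{-n}}\,c-\conj{b_{-n}\,c}}.
\]
\end{theorem}

\subsection{Newton's method close to a fold}

Newton's method for a map $F$ in $\R^2$ is invariant under invertible affine changes of the variable and invertible linear changes of the values. If $F(0)=0$, the Newton map is
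\begin{equation}\label{eq:H}
H(\mathbf x)=F'(\mathbf x)^{-1}\bigl(F'(\mathbf x)\mathbf x-F(\mathbf x)\bigr).
\end{equation}
Suppose that $F'(0)$ is invertible and
\begin{equation}\label{eq:regular}
2\rho\,\|F'(0)^{-1}\|\max_{\|\mathbf x\|\le\rho}\|F''(\mathbf x)\|\le1.
\end{equation}
Then $\|F'(\mathbf x)^{-1}\|\le2\|F'(0)^{-1}\|$ for $\|\mathbf x\|\le\rho$, and Taylor's formula gives $\|H(\mathbf x)\|\le\|\mathbf x\|/2$. Hence the disk $\|\mathbf x\|\le\rho$ lies in the basin of $0$. The next criterion remains useful when $F'(0)$ becomes singular.

\begin{lemma}\label{lem:cone}
There is an absolute constant $\eps_0>0$ with the following property. Let $\alpha,\beta\ge0$ with $\alpha+\beta=1$, and let
\[
F(x,y)=(\alpha x+\beta x^2,\ y)+E(x,y),
\]
where $E$ is $C^2$ on the closed disk of radius $3$ about $0$, with $E(0)=0$, $E'(0)=0$ and $\|E''\|\le\eps_0$. Then $K=\{(x,y):0<x\le2,\ |y|\le x\}$ lies in the basin of $0$.
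\end{lemma}

\begin{proof}
If $\beta\le1/20$ and $\eps_0\le1/20$, then \eqref{eq:regular} holds with $\rho=3$. Let $\beta>1/20$ and $\mathbf x=(x,y)\in K$. Then $x/10\le\alpha+2\beta x\le4$, $E'(\mathbf x)=\cO(\eps_0x)$ and $E(\mathbf x)=\cO(\eps_0x^2)$, with absolute constants. Therefore
\begin{align*}
F'(\mathbf x)&=\diag(\alpha+2\beta x,1)\,(I+\cO(\eps_0)),\\
F'(\mathbf x)\mathbf x-F(\mathbf x)&=(\beta x^2,0)+\cO(\eps_0x^2).
\end{align*}
For small $\eps_0$ the derivative is invertible, and \eqref{eq:H} gives
\[
H(\mathbf x)=\frac{\beta x^2}{\alpha+2\beta x}\bigl((1,0)+\cO(\eps_0)\bigr).
\]
The scalar factor is positive and at most $x/2$. Thus, for small $\eps_0$, the point $H(\mathbf x)$ lies in $K$ and its first coordinate is at most $2x/3$.
\end{proof}

\section{A normal form in the degenerate case}\label{sec:normal}

Unless stated otherwise, we assume from now on that $|a_{-n}|=|b_{-n}|$.

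\subsection{The normal form and its truncations}

Choose real $\psi,\lambda,\mu$ with $a_{-n}=e^{2i\psi}b_{-n}$ and $e^{-i\psi}\Lambda=-\lambda-i\mu$, and put $A=i(e^{-i\psi}h+e^{i\psi}g)$. Then
\begin{align*}
\re(e^{-i\psi}f)&=\im A-\lambda\log|z-z_0|,\\
\im(e^{-i\psi}f)&=\im(e^{-i\psi}h-e^{i\psi}g)-\mu\log|z-z_0|.
\end{align*}
The function $A$ has a pole of order $n$, while the terms of order $n$ cancel in the second line. Fix $\chi_0$ with $\chi_0^n=2ie^{-i\psi}a_{-n}$. The equation
\[
x^nA(z_0+x\chi)-i\lambda x^n\log\chi=1
\]
is analytic near $(x,\chi)=(0,\chi_0)$ and reads $(\chi_0/\chi)^n=1$ for $x=0$. By the implicit function theorem it has an analytic solution $\chi(x)=\sum_{j\ge0}\chi_jx^j$. The map
\[
z=\varphi(w)=z_0+\chi(1/w)/w
\]
is conformal for large $|w|$. Writing $w=re^{i\theta}$, we obtain
\[
e^{-i\psi}f(\varphi(w))=u(w)+i(t_0+v(w))
\]
with a real constant $t_0$ and
\begin{equation}\label{eq:normal}
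u=\im w^n+\lambda\log r,\qquad v=\sum_{j<n}L_j(r)\re(\gamma_je^{ij\theta}).
\end{equation}
Here $L_j(r)=r^j/j$ for $j\ne0$, $L_0(r)=\log r$, and $\gamma_0=\mu$ is real. We always write
\[
e^{-i\psi}\eta=s+i(t_0+t),\qquad s,t\in\R,
\]
so that $f=\eta$ becomes $u=s$, $v=t$.

If all $\gamma_j$ vanish, then $J_f\equiv0$ and $z_0$ is not a pole. We exclude this case and let $m<n$ be the largest index with $\gamma_m\ne0$. For $k$ modulo $2n$, put
\[
\theta_k=k\pi/n,\qquad c_{k,j}=\re(\gamma_je^{ij\theta_k}).
\]
Let $\ell_k$ be the largest $j>m-n$ with $c_{k,j}\ne0$, and let $\ell_k=m-n$ if there is no such $j$. Define
\[
\sigma_k=\begin{cases}\sgn c_{k,\ell_k},&\ell_k\ge0,\\0,&\ell_k<0,\end{cases}
\qquad \ell=\min_k\ell_k,\qquad p=m-\ell,
\]
so that $0\le p\le n$. For a sign $\sigma=\pm1$, let $n_\sigma$ be the number of $k$ with $\sigma_k=\sigma$.

The initial points will be built from the truncations
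\begin{equation}\label{eq:trunc}
\Phi(w)=z_0+\sum_{j=0}^{3p}\frac{\chi_j}{w^{j+1}},\qquad
v_\sigma(w)=\sum_{j=m-3p}^{m}L_j(r)\re(\gamma_je^{ij\theta})-\sigma r^q,
\end{equation}
where $q=m-3p-\frac12$. They are obtained from $\Lambda$ and finitely many Laurent coefficients of $h$ and $g$ by comparing coefficients.

\subsection{Level curves}

Fix $R>1$ so large that the normal form holds on a neighborhood of $|w|\ge R$, and that both functions $r^n\pm\lambda\log r$ and their derivatives are positive for $r\ge R$. We only consider points with $|w|\ge R$.

For real $s$, the $r\ge R$ with $|s-\lambda\log r|\le r^n$ form an interval $[r_s,\infty)$. The level set $u=s$ is the union of the $2n$ arcs
\begin{equation}\label{eq:arcs}
\Gamma_k(s):\quad\theta=\theta_k+\frac{(-1)^k}{n}\arcsin\frac{s-\lambda\log r}{r^n},\qquad r\ge r_s.
\end{equation}
They are disjoint except possibly for their initial points. If $r_s=R$, every arc starts on the circle $|w|=R$, and we regard it as a level curve with one end at infinity. If $r_s>R$, then $\Gamma_k(s)$ and $\Gamma_{k+1}(s)$ are joined whenever $(-1)^ks>0$. We then have $n$ disjoint smooth level curves with two ends each.

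Locally, $u=\im\zeta$ and $v=\re B$ with analytic functions $\zeta$ and $B$, where
\[
\zeta=w^n+i\lambda\log w,\qquad wB'(w)=\sum_{j\le m}\gamma_jw^j.
\]
Let $D$ denote differentiation with respect to $\re\zeta$ along the level curves. It does not depend on the branch of the logarithm, and $J_f(\varphi(w))=0$ if and only if $Dv(w)=0$. Since $dw/d\zeta=\cO(r^{1-n})$, $d^2w/d\zeta^2=\cO(r^{1-2n})$ and $q<\ell$, we have, as $r\to\infty$,
\begin{equation}\label{eq:error}
v_\sigma-v=-(\sigma+o(1))r^q,\qquad r^{jn}D^j(v_\sigma-v)=o(r^\ell),\quad j=0,1,2.
\end{equation}
In what follows, $V$ stands for any of the three functions $v$, $v_+$, $v_-$.

\begin{lemma}\label{lem:ends}
Let $w\to\infty$ with $u(w)$ bounded and $|\theta-\theta_k|\le\pi/(2n)$. Then $V\to\sigma_k\infty$ if $\sigma_k\ne0$, and $V\to0$ if $\sigma_k=0$. In particular, $z_0$ is a pole if and only if $\ell\ge0$.
\end{lemma}

\begin{proof}
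We have $\theta-\theta_k=\cO(r^{-n}\log r)$ and $\partial_\theta v=\cO(r^m)$. Hence $V=v(re^{i\theta_k})+o(1)+o(r^\ell)$. If $\ell_k\ge0$, then $v(re^{i\theta_k})\sim c_{k,\ell_k}L_{\ell_k}(r)$. Otherwise $v(re^{i\theta_k})\to0$ and $\ell<0$.
\end{proof}

\subsection{Critical points on level curves}

Both main theorems rest on the next lemma. At a pole, it shows that every critical point of $v$ on a level curve, sufficiently far out, is a non-degenerate local minimum of $|v|$. Let $\Theta$ be the set of the $2(n-m)$ equally spaced solutions of $\re(\gamma_me^{i(m-n)\theta})=0$ modulo $2\pi$.

\begin{lemma}\label{lem:key}
For each $\delta>0$ there are $\kappa,C>0$ such that the following holds at all points with $|u+iV|\ge C$ and $r^n|DV|\le\kappa r^\ell$.
\begin{enumerate}
\item We have $r^{2n}|D^2V|\ge\kappa r^\ell$.
\item The distance from $\theta$ to some $\theta^*\in\Theta$ is less than $\pi/(2(n-m))$, and the sign of $D^2V$ depends only on $\theta^*$.
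\item If $z_0$ is a pole, or if $|V|\ge\delta$, then $V\,D^2V>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Arguing by contradiction, it suffices to consider a sequence of points with
\[
|u+iV|\to\infty,\qquad r^nDV=o(r^\ell),\qquad\theta\to\theta^*,
\]
and to show three things: $\theta^*\in\Theta$; the quantity $r^{2n-\ell}D^2V$ is eventually bounded away from zero, with a sign determined by $\theta^*$; and either $V$ eventually has the same sign, or $\ell<0$ and $V\to0$. Note that $r\to\infty$.

From $n\,d/d\zeta=w^{1-n}(1+i\lambda w^{-n}/n)^{-1}d/dw$ we get
\begin{equation}\label{eq:Dv}
\begin{aligned}
nr^nDv&=\sum_{j\le m}r^j\re\bigl(\gamma_j'e^{i(j-n)\theta}\bigr),\\
n^2r^{2n}D^2v&=\sum_{j\le m}r^j\re\bigl(\gamma_j''e^{i(j-2n)\theta}\bigr),
\end{aligned}
\end{equation}
where the coefficients satisfy
\begin{equation}\label{eq:coeff}
\begin{gathered}
\gamma_j'=\gamma_j,\qquad\gamma_j''=(j-n)\gamma_j\qquad\text{for }j>m-n,\\
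\gamma_{m-n}''=(m-2n)\gamma_{m-n}'+i\lambda\gamma_m(n-m)/n.
\end{gathered}
\end{equation}
By \eqref{eq:error}, replacing $v$ with $V$ in \eqref{eq:Dv} causes errors $o(r^\ell)$. Since $\ell\le m$, the first formula gives $\theta^*\in\Theta$. Put $c^*=\re(\gamma_me^{im\theta^*})$.

\emph{Case 1: $c^*\ne0$.} The identity $e^{im\theta}+e^{i(m-2n)\theta}=2\cos(n\theta)e^{i(m-n)\theta}$ shows that $\re(\gamma_me^{i(m-2n)\theta^*})=-c^*$. Hence
\[
n^2r^{2n}D^2V\sim(n-m)c^*r^m,\qquad V\sim c^*L_m(r).
\]
For $m\ge0$ the two signs agree. For $m<0$ we have $\ell<0$ and $V\to0$.

\emph{Case 2: $c^*=0$.} Both $\gamma_me^{im\theta^*}$ and $\gamma_me^{i(m-n)\theta^*}$ are purely imaginary. Thus $\theta^*=\theta_k$ for some $k$, and $\ell_k<m$. Also $m\ne0$, because $\gamma_0$ is real. Write $\gamma_me^{im\theta_k}=-ib$ with real $b\ne0$, and put
\[
T=br^m(\theta-\theta_k),\qquad c'=\re(\gamma'_{\ell_k}e^{i\ell_k\theta_k}),\qquad c''=\re(\gamma''_{\ell_k}e^{i\ell_k\theta_k}).
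\]
We compare the series \eqref{eq:normal} and \eqref{eq:Dv} at $\theta$ with their values at $\theta_k$, where all terms with $j>\ell_k$ vanish. The terms with $j<m$ change in total by $\cO(r^{m-1}|\theta-\theta_k|)=\cO(|T|/r)$. Therefore
\begin{align*}
(-1)^knr^nDV&=(m-n+o(1))\,T+(c'+o(1))\,r^{\ell_k},\\
n^2r^{2n}D^2V&=((n-m)(2n-m)+o(1))\,T+(c''+o(1))\,r^{\ell_k},\\
V&=(1+o(1))\,T+v(re^{i\theta_k})+o(r^\ell).
\end{align*}
The first line is $o(r^{\ell_k})$ by assumption, so
\[
T=\Bigl(\frac{c'}{n-m}+o(1)\Bigr)r^{\ell_k},\qquad
n^2r^{2n}D^2V=\bigl((2n-m)c'+c''+o(1)\bigr)r^{\ell_k}.
\]
By \eqref{eq:coeff},
\begin{equation}\label{eq:sign}
(2n-m)c'+c''=\begin{cases}(n-m+\ell_k)\,c_{k,\ell_k},&\ell_k>m-n,\\
(-1)^k\lambda b\,(n-m)/n,&\ell_k=m-n.\end{cases}
\end{equation}
If $\ell_k\ge0$, then $c'=c_{k,\ell_k}\ne0$, and $T$, $v(re^{i\theta_k})$, $V$ and $D^2V$ all eventually have the sign of $c'$. If $\ell_k<0$, then $\ell<0$ and $V\to0$.

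Finally, \eqref{eq:sign} vanishes only if $\ell_k=m-n$ and $\lambda=0$. In that case $\theta-\theta_k=\cO(r^{-n})$, so $u$ is bounded. Since $V\to0$, this contradicts $|u+iV|\to\infty$.
\end{proof}

\section{Counting zeros close to poles}\label{sec:count}

A simple function shows that the count in Theorem~\ref{thm:known} can fail in both directions.

\begin{example}\label{ex:three}
The mapping $f(z)=\im z^{-3}+i\re z^{-2}$ has a degenerate pole of order $3$ at the origin. Its real part vanishes on six rays. Its imaginary part is positive on two of them and negative on four. Hence $f-it$ has two zeros for $t>0$ and four zeros for $t<0$.
\end{example}

We first determine how unequal $n_+$ and $n_-$ can be.

\begin{lemma}\label{lem:signs}
If $z_0$ is a pole, then $\{n_+,n_-\}=\{n+d,n-d\}$, where $d=0$ or $d$ is a positive divisor of $n$. If in addition $\gamma_0=0$, then $d\le n/3$. If $z_0$ is not a pole, then $n_+=n_-<n$.
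\end{lemma}

\begin{proof}
We run through $j=n-1,\dots,0$. At step $j$ we record the signs $\sigma_k$ with $\ell_k=j$. Let $P$ be the set of points $e^{i\theta_k}$ whose sign has not yet been recorded. Suppose that, before step $j$, the recorded signs have sum zero and $P$ consists of $2\nu$ equally spaced points, where $\nu\mid n$. This is true at the start, with $\nu=n$.

Assume first that $\re(\gamma_j\omega^j)$ vanishes at some $\omega_0\in P$. At $\omega=\omega_0e^{i\pi l/\nu}$, with $l$ modulo $2\nu$, it is then a fixed multiple of $\sin(\pi jl/\nu)$. This function is odd in $l$, so the new signs cancel. The remaining set is $P$ if $\gamma_j=0$, and consists of $2\gcd(\nu,j)$ equally spaced points otherwise. Our supposition therefore holds again after step $j$. If every step is of this kind, then $n_+=n_-<n$, and $z_0$ is not a pole by Lemma~\ref{lem:ends}.

Otherwise we reach a step at which $\re(\gamma_j\omega^j)$ has no zero in $P$. All remaining signs are then recorded, so $n_++n_-=2n$ and $z_0$ is a pole. The map $\omega\mapsto\gamma_j\omega^j$ sends $P$ onto $N=2\nu/\gcd(2\nu,j)$ equally spaced points of a circle about $0$. Each is taken $2\nu/N$ times, and none lies on the imaginary axis. If $N$ is even, the signs cancel and $d=0$. If $N$ is odd, the numbers of image points in the left and right half-planes differ by one. Hence $|n_+-n_-|=2d$ with $d=\nu/N$, which is a divisor of $n$.

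If $\gamma_0=0$, then $j\ge1$ at this last step. For odd $N$ we get $2d=\gcd(2\nu,j)\le j<n$, and so $n/d\ge3$.
\end{proof}

\begin{lemma}\label{lem:count}
Fix $\delta>0$. For all sufficiently large $|s+it|$, the system $u=s$, $V=t$ has the following properties.
\begin{enumerate}
\item Suppose that $z_0$ is a pole or that $|t|\ge\delta$, and let $\sigma t=|t|$. Counting solutions with $DV=0$ twice, there are exactly $n_\sigma-2Q_V(s,t)$ solutions. Here $Q_V(s,t)$ is the number of $k$ with
\begin{equation}\label{eq:Q}
(-1)^ks>0,\qquad\sigma_k=\sigma_{k+1}=\sigma,\qquad\min_{\Gamma_k(s)\cup\Gamma_{k+1}(s)}\sigma V>|t|.
\end{equation}
\item In every case there are at most $4n-2m$ distinct solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Points with $u=s$ and $\sigma V\ge|t|$ satisfy $|u+iV|\ge|s+it|$. Hence none of them lies on $|w|=R$, and by Lemma~\ref{lem:key} every critical point of $V$ among them has $\sigma D^2V>0$.

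Starting at a solution, $\sigma V$ therefore increases in one direction of the level curve if $DV\ne0$, and in both directions if $DV=0$. Follow such a direction. We cannot reach the circle $|w|=R$. Nor can we meet a critical point, since the first one would not be a local minimum. So $\sigma V$ increases all the way to the end of some arc $\Gamma_k(s)$, and $\sigma_k=\sigma$ by Lemma~\ref{lem:ends}.

Conversely, consider an end with $\sigma_k=\sigma$. If its level curve carries a solution, the end is reached in this way from exactly one solution, namely the last one in that direction. By the intermediate value theorem, the curve carries a solution if it starts on $|w|=R$, or if its other end has sign $-\sigma$ or $0$. For the sign $0$ we use $|t|\ge\delta$. If both ends have sign $\sigma$, there is no solution precisely when $\min\sigma V>|t|$. This proves the formula. Note that $Q_V=0$ when $r_s=R$.

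2. If $|t|\ge\delta$, the first part gives at most $2n\le4n-2m$ solutions. Otherwise $|s|$ is large, there are $n$ level curves, and Lemma~\ref{lem:key} applies at every critical point on them. These points are non-degenerate, so $D^2V$ has opposite signs at consecutive ones. By Lemma~\ref{lem:key}(2), between two consecutive critical points the curve meets one of the $2(n-m)$ rays midway between neighboring directions in $\Theta$. On each of these rays, $u=r^n\sin n\theta+\lambda\log r$ takes a value of large modulus at most once. Thus there are at most $n+2(n-m)$ critical points, and by Rolle's theorem at most $2n+2(n-m)$ solutions.
\end{proof}

The two lemmas combine to our first main result.

\begin{theorem}\label{thm:count}
Let $f$ be as in \eqref{eq:f}, with no condition on $|a_{-n}|$ and $|b_{-n}|$, and let $z_0$ be a pole.
\begin{enumerate}
\item Let the pole be degenerate and $\sigma t=|t|$. For all sufficiently large $|\eta|$, the number of zeros of $f-\eta$ near $z_0$, with singular zeros counted twice, is
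\[
n_\sigma-2Q_v(s,t).
\]
If moreover $|t|\ge|s|^\tau$, where $\tau>m/n$ is fixed, then there are exactly $n_\sigma$ zeros, and all are non-singular.
\item The valence of $f$ at $z_0$ is $n+d$, where $d=0$ or $d$ is a positive divisor of $n$. If $\Lambda=0$, then $d\le n/3$.
\item For every $n$, each valence permitted by 2.\ occurs, both within the class $\Lambda=0$ and in general.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The formula is Lemma~\ref{lem:count} for $V=v$. Let $|t|\ge|s|^\tau$, so that $|t|$ is large. At the common initial point of two joined arcs we have $r=\cO(1+|s|^{1/n})$, and hence $|v|<|t|$. Thus $Q_v=0$. By the proof of Lemma~\ref{lem:count}, a singular zero minimizes $\sigma v$ on a curve with two ends, so there is none.

2. In a sufficiently small neighborhood of a pole, all values of $f$ are large. The valence is therefore $n$ in the non-degenerate case, by Theorem~\ref{thm:known}, and $\max(n_+,n_-)$ in the degenerate case, by 1. Now apply Lemma~\ref{lem:signs}.

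3. For $d=0$ take $z^{-n}$. For $d\mid n$ with $d\le n/3$ take
\begin{equation}\label{eq:sharp}
f(z)=\im z^{-n}+i\bigl(\im z^{d-n}+\re z^{-2d}\bigr).
\end{equation}
With $w=1/z$ we have $u=\im w^n$ and $v=\im w^{n-d}+\re w^{2d}$. If $n=3d$, then $e^{2id\theta_k}$ runs through the cube roots of unity, and $v$ is positive for two of them and negative for the third. If $n\ge4d$, the leading term of $v$ is $\im w^{n-d}$. It vanishes on the $2d$ rays with $e^{2id\theta_k}=1$, where $v=r^{2d}$, and its signs on the other rays cancel. In both cases the origin is a pole and $n_+=n+d$. If $\re z^{-2d}$ is replaced by $-\log|z|$, the second argument applies to every divisor $d$ of $n$.
\end{proof}

\begin{remark}\label{rem:count}
\begin{enumerate}
\item For $\Lambda=0$ and $n\ge3$, the largest valence at a pole of order $n$ is $n+n/N$, where $N$ is the smallest divisor of $n$ with $N\ge3$. For $n=1,\dots,10$ the largest valences are $1,2,4,5,6,8,8,10,12,12$.
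\item If $z_0$ is not a pole, Lemma~\ref{lem:count} still gives the exact count outside the strip $|t|<\delta$, and there are fewer than $n$ zeros. Inside the strip no bound in terms of $n$ alone exists. The mapping $\im z^{-1}+i\im z^N$ has $n=1$ and $m=-N$, and takes each large real value $N-1$ times.
\end{enumerate}
\end{remark}

\section{Finding all zeros close to poles}\label{sec:newton}

With the truncations \eqref{eq:trunc}, our sets of initial points are
\begin{equation}\label{eq:S}
S_\sigma(\eta)=\{\Phi(w):|w|\ge R,\ u(w)=s,\ v_\sigma(w)=t\},\qquad\sigma=\pm1.
\end{equation}
By \eqref{eq:arcs}, they are determined by real equations in the single variable $r$.

We first locate a part of each basin. Let $z_*=\varphi(w_*)$ be a zero of $f-\eta$. In this section we put $r=|w_*|$ and $\eps=r^{-p}$. All estimates are uniform in $\eta$ and $z_*$ as $\eta\to\infty$. For a sign $\sigma$, introduce near $w_*$
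\[
\xi=X+iY=\pm\frac{\zeta(w)-\zeta(w_*)}{r^n},\qquad
Z=x+iy=\frac{z-z_*}{(dz/d\xi)(0)},\qquad G=\sigma\,\frac{v-t}{r^m}.
\]
Then $Y=\pm r^{-n}(u-s)$, and $Z$ is an affine function of $z$.

For $w=w_*(1+\omega)$, the functions $\xi$, $r(z-z_*)$ and $r^{-m}(B(w)-B(w_*))$ are analytic and uniformly bounded on $|\omega|<1/2$. The derivatives of the first two at $\omega=0$ tend in modulus to $n$ and $|\chi_0|$. By Cauchy's estimates and the inverse function theorem, $\xi$ and $Z$ are analytic functions of each other on disks of fixed radius, with
\begin{equation}\label{eq:coord}
Z=\xi+\cO(\xi^2),\qquad\frac{\Phi(w)-\varphi(w)}{(dz/d\xi)(0)}=\cO(r^{-3p-1}).
\end{equation}
On these disks, the coordinate changes and $G$ have uniformly bounded derivatives up to order three.

We choose the sign in $\xi$ so that $\partial_XG(0)\ge0$. Then
\begin{equation}\label{eq:G}
G(X,0)=\alpha X+\beta X^2+\cO(X^3),
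\end{equation}
where $\alpha=r^{n-m}|Dv(w_*)|$ and $\beta=\frac12\sigma r^{2n-m}D^2v(w_*)$ are bounded. By Lemma~\ref{lem:key}(1) we can, and do, choose $\sigma$ such that
\begin{equation}\label{eq:alternative}
\alpha\ge\kappa\eps\qquad\text{or}\qquad\beta\ge\kappa\eps/2.
\end{equation}
If $z_0$ is a pole or $|t|\ge\delta$, then Lemma~\ref{lem:key}(3) shows that any $\sigma$ with $\sigma t=|t|$ will do.

\begin{lemma}\label{lem:basin}
There are $M,\delta_1>0$ such that the following holds for large $|\eta|$. Let $0<\rho\le\delta_1\eps$ and $\rho'=\rho\sqrt{\rho\eps}$. Then the basin of $z_*$ contains the disk $|Z-\rho|\le\rho'/2$. If $\alpha\ge M\rho$, it contains the disk $|Z|\le2\rho$.
\end{lemma}

\begin{proof}
Take $\delta_1\le1$ so small that the above bounds hold for $|Z|\le3\delta_1$. Then $\rho'\le\rho$. By affine invariance, we may apply Newton's method to
\[
F=(F_1,F_2)=\bigl(G-\partial_YG(0)\,Y,\ Y\bigr),
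\]
regarded as a function of $(x,y)$. Its second and third derivatives are uniformly bounded. By \eqref{eq:coord} and \eqref{eq:G},
\[
F'(0)=\diag(\alpha,1),\qquad\beta_1:=\tfrac12\partial_x^2F_1(0)=\beta+\cO(\alpha).
\]
For $\alpha>0$ we have $\|F'(0)^{-1}\|=\cO(1/\alpha)$. Hence we can fix $M$ such that $\alpha\ge M\rho$ implies \eqref{eq:regular} for the radius $2\rho$. This proves both claims when $\alpha\ge M\rho$.

Now let $\alpha<M\rho\le M\delta_1\eps$. If $\delta_1$ is small, \eqref{eq:alternative} gives $\beta_1\ge\kappa\eps/4$. The rescaled map
\[
(x,y)\mapsto\left(\frac{F_1(\rho x,\rho'y)}{\alpha\rho+\beta_1\rho^2},\ \frac{F_2(\rho x,\rho'y)}{\rho'}\right)
\]
has the form in Lemma~\ref{lem:cone}, with coefficients $\alpha/(\alpha+\beta_1\rho)$ and $\beta_1\rho/(\alpha+\beta_1\rho)$. Since $\partial_x^2F_1-2\beta_1=\cO(\rho)$ for $|Z|\le3\rho$, its remainder satisfies
\[
\|E''\|=\cO\left(\frac{\rho^3+\rho\rho'}{\eps\rho^2}+\frac{\rho^2}{\rho'}\right)=\cO\bigl(\sqrt{\rho/\eps}\bigr)=\cO\bigl(\sqrt{\delta_1}\bigr).
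\]
This is at most $\eps_0$ for small $\delta_1$. After rescaling, the disk $|Z-\rho|\le\rho'/2$ lies in the square $|x-1|\le\frac12$, $|y|\le\frac12$, and thus in $K$.
\end{proof}

We can now extend the convergence statement of Theorem~\ref{thm:known} to the degenerate case.

\begin{theorem}\label{thm:newton}
Let $f$ be as in \eqref{eq:f} with $|a_{-n}|=|b_{-n}|$ and $J_f\not\equiv0$, and fix $\delta>0$. The following holds for all sufficiently large $|\eta|$.
\begin{enumerate}
\item Every zero of $f-\eta$ near $z_0$, singular or not, is the limit of the harmonic Newton iteration for some initial point in $S_+(\eta)\cup S_-(\eta)$. Each of the two sets has at most $4n-2m$ elements.
\item If $z_0$ is a pole, or if $|t|\ge\delta$, then the single set $S_\sigma(\eta)$ with $\sigma t=|t|$ suffices. It has at most $n_\sigma$ elements, hence at most $4n/3$ if $\Lambda=0$.
\end{enumerate}
\end{theorem}

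\begin{proof}
The bounds on the number of initial points follow from Lemma~\ref{lem:count} with $V=v_\sigma$, and from Lemma~\ref{lem:signs}. Let $z_*$ be a zero and let $\sigma$ satisfy \eqref{eq:alternative}. It remains to show that $S_\sigma(\eta)$ meets the basin of $z_*$.

Put $\Delta=r^{q-m}=\eps^3r^{-1/2}$ and $\rho_1=\eps r^{-1/8}$. On the segment $Y=0$, $0\le X\le\rho_1$, we have $u=s$ and $|w|\sim r$. By \eqref{eq:error},
\begin{equation}\label{eq:ivt}
\sigma r^{-m}(v_\sigma-t)=G(X,0)-(1+o(1))\Delta.
\end{equation}
This is negative at $X=0$. Since $\rho_1=o(\eps)$ and $\alpha\ge0$, either alternative in \eqref{eq:alternative}, together with \eqref{eq:G}, gives
\[
G(\rho_1,0)\ge\tfrac14\kappa\eps\rho_1^2=\tfrac14\kappa r^{1/4}\Delta.
\]
So \eqref{eq:ivt} is positive at $X=\rho_1$, and vanishes at some $X=\rho\in(0,\rho_1)$. For the corresponding point $w$ we have $\Phi(w)\in S_\sigma(\eta)$ and
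\[
\Delta\sim G(\rho,0)=\alpha\rho+\cO(\rho^2).
\]
Since $r^{-3p-1}=o(\Delta)$, formula \eqref{eq:coord} shows that $\Phi(w)$ has the coordinate
\[
Z=\rho+\cO(\rho^2)+o(\Delta).
\]
We apply Lemma~\ref{lem:basin}, which is allowed because $\rho/\eps\le r^{-1/8}$. If $\alpha\ge M\rho$, we use $\Delta=\cO(\rho)$ to get $|Z|\le2\rho$. If $\alpha<M\rho$, then $\Delta=\cO(\rho^2)$, and so
\[
|Z-\rho|=\cO(\rho^2)=\cO\bigl(\rho'\sqrt{\rho/\eps}\bigr)=o(\rho').
\]
In both cases $\Phi(w)$ lies in the basin of $z_*$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item At a pole, for large $|t|\ge|s|^\tau$, there are $n_\sigma$ zeros and at most $n_\sigma$ initial points. Each initial point then leads to a different zero, so none can be omitted.
\item The term $-\sigma r^q$ in \eqref{eq:trunc} dominates the truncation error. It ensures that truncation loses no solutions when $\eta$ is on or near a caustic, and it places the initial points on the correct sides of the critical set.
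\item In the situation of Theorem~\ref{thm:newton}(2), the proof of Lemma~\ref{lem:count} isolates the roots in \eqref{eq:S}. On a level curve with exactly one end of sign $\sigma$, the function $v_\sigma-t$ changes sign once, so bisection applies. On a curve with two such ends, there is at most one root on each side of a minimizer of $\sigma v_\sigma$.
\end{enumerate}
\end{remark}

For $n\ge2$, a generic degenerate singularity has $m=n-1$ and $p=0$. In this case no auxiliary equation has to be solved.

\begin{corollary}\label{cor:closed}
Let $m\ge1$ and $p=0$, so that $z_0$ is a pole. There are $\delta_2>0$ and a finite set $\Xi\subset\C$ such that the following holds for all sufficiently large $|\eta|$.
\begin{enumerate}
\item If $|s|\le\delta_2|t|^{n/m}$, the zeros of $f-\eta$ near $z_0$ are the limits of the harmonic Newton iteration for the initial points
\[
z_0+\chi_0e^{-i\theta_k}\Bigl(\frac{c_{k,m}}{mt}\Bigr)^{1/m},\qquad\text{where }c_{k,m}\,t>0.
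\]
\item Without any restriction on $s$ and $t$, the basin of every zero near $z_0$ contains a point of $z_0+(|s|^{1/n}+|t|^{1/m})^{-1}\,\Xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Let $\sigma=\sgn t$ and substitute $z=z_0+\chi_0|t|^{-1/m}W$. As $|t|\to\infty$ and $s|t|^{-n/m}\to0$, the map $(|t|^{-n/m}(u-s),\,|t|^{-1}(v-t))$ tends to
\[
\bigl(\im W^{-n},\ \re(\gamma_mW^{-m})/m-\sigma\bigr),
\]
with all derivatives and locally uniformly for $W\ne0$. The limit has the $n_\sigma$ zeros $W_k=e^{-i\theta_k}(|c_{k,m}|/m)^{1/m}$, where $\sigma_k=\sigma$. They are non-singular: the first component has zero radial and nonzero angular derivative, and the second has nonzero radial derivative. By the implicit function theorem and \eqref{eq:regular}, the rescaled map has zeros tending to the $W_k$, and their basins contain disks of a fixed radius about them. These disks eventually contain the $W_k$. There are no other zeros by Theorem~\ref{thm:count}.

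2. Since $p=0$, the functions $\sin n\theta$ and $\re(\gamma_me^{im\theta})$ have no common zero. Hence $|s|^{1/n}+|t|^{1/m}$ is comparable to $r$ at every zero. By Lemma~\ref{lem:basin} with $\eps=1$ and $\rho=\delta_1$, each basin contains a disk of radius comparable to $1/r$ at distance $\cO(1/r)$ from $z_0$. So any sufficiently fine grid in a sufficiently large disk can serve as $\Xi$.
\end{proof}

There is also a counterpart of \cite[Cor.~4.5]{SZ20} for the point at infinity.

\begin{corollary}\label{cor:infinity}
For large $|z|$, let
\[
f(z)=\sum_{k\le n}a_kz^k+\conj{\sum_{k\le n}b_kz^k}+\Lambda\log|z|,
\]
with $n\ge1$, $|a_n|=|b_n|\ne0$ and $J_f\not\equiv0$. Take the normal form of $f(1/z)$ at the origin. Replace $\varphi$ by $w/\chi(1/w)$, and $\Phi$ by the part of its Laurent series with exponents $1,0,\dots,1-3p$. Then Theorems~\ref{thm:count} and~\ref{thm:newton} hold for the zeros near infinity.
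\end{corollary}

\begin{proof}
The number of zeros is invariant under $z\mapsto1/z$. Newton's method is not, but the convergence proof uses $\varphi$ and $\Phi$ only through \eqref{eq:coord} and the bounds on the coordinate changes. These follow as before, with $(z-z_*)/r$ in place of $r(z-z_*)$.
\end{proof}

In particular, a harmonic polynomial of degree $n$ that tends to infinity takes every large value at most $4n/3$ times. For arbitrary values, Wilmshurst's sharp bound is $n^2$ \cite{Wil98}.

\begin{example}
For the mapping in Example~\ref{ex:three} we have $w=1/z$, $m=2$, $p=0$ and
\[
(\sigma_0,\dots,\sigma_5)=(1,-1,-1,1,-1,-1).
\]
For large $|s|$, exactly one level curve has two ends of the same sign, and that sign is negative. Its critical point lies on the imaginary axis, where $v=-|s|^{2/3}$. For large $|\eta|$ there are therefore two zeros if $t>-|s|^{2/3}$ and four if $t<-|s|^{2/3}$. On the caustic $t=-|s|^{2/3}$ there are three zeros, one of which is singular. Theorem~\ref{thm:newton} covers all three situations. For $t<0$ and $|s|\le\delta_2|t|^{3/2}$, Corollary~\ref{cor:closed} gives the four initial points $e^{-ik\pi/3}/\sqrt{2|t|}$ with $k=1,2,4,5$.
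\end{example}

\section{Summary and Outlook}\label{sec:outlook}

Theorems~\ref{thm:known} and~\ref{thm:newton} together provide initial points for all zeros of $f-\eta$ near $z_0$, for every mapping \eqref{eq:f} with $J_f\not\equiv0$ and every large $|\eta|$. At a pole, Theorem~\ref{thm:count} gives the exact number of zeros and the complete list of possible valences.

Three questions remain. As in \cite{SZ20}, the threshold for $|\eta|$ is not explicit, and a computable bound would be needed for a certified implementation. For $p>0$ our initial points require the solution of scalar equations, and we do not know whether the truncation order $3p$ is the smallest possible. Finally, when $z_0$ is not a pole, we have determined the number of zeros only outside the strip $|t|<\delta$. Inside it, the bound $4n-2m$ has the right order in $|m|$ by Remark~\ref{rem:count}, but we do not claim that it is sharp.

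\begin{thebibliography}{99}
\footnotesize

\bibitem{DK85} D.~W. Decker and C.~T. Kelley, \emph{Expanded convergence domains for Newton's method at nearly singular roots}, SIAM J. Sci. Statist. Comput., 6 (1985), pp.~951--966.

\bibitem{EGLT} M.~El Amrani, M.~Granger, J.-J. Loeb, and L.~Tan, \emph{Smooth critical points of planar harmonic mappings}, arXiv:1407.3403.

\bibitem{Gri80} A.~O. Griewank, \emph{Analysis and modification of Newton's method at singularities}, PhD thesis, Australian National University, 1980.

\bibitem{LeeSaez} S.-Y. Lee and A.~Saez, \emph{Searching for the maximal valence of harmonic polynomials: a new example}, arXiv:1512.03793.

\bibitem{LS} R.~Luce and O.~S\`ete, \emph{The index of singular zeros of harmonic mappings of anti-analytic degree one}, arXiv:1701.03847.

\bibitem{Lyz92} A.~Lyzzaik, \emph{Local properties of light harmonic mappings}, Canad. J. Math., 44 (1992), pp.~135--153.

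\bibitem{Neu05} G.~Neumann, \emph{Valence of complex-valued planar harmonic functions}, Trans. Amer. Math. Soc., 357 (2005), pp.~3133--3167.

\bibitem{Red78} G.~W. Reddien, \emph{On Newton's method for singular problems}, SIAM J. Numer. Anal., 15 (1978), pp.~993--996.

\bibitem{SZ20} O.~S\`ete and J.~Zur, \emph{A Newton method for harmonic mappings in the plane}, IMA J. Numer. Anal., 40 (2020); arXiv:1901.05242.

\bibitem{SZ21} O.~S\`ete and J.~Zur, \emph{Number and location of pre-images under harmonic mappings in the plane}, Ann. Fenn. Math., 46 (2021), pp.~225--247.

\bibitem{SZ22} O.~S\`ete and J.~Zur, \emph{The transport of images method: computing all zeros of harmonic mappings by continuation}, IMA J. Numer. Anal., 42 (2022); arXiv:2011.00079.

\bibitem{ST00} T.~J. Suffridge and J.~W. Thompson, \emph{Local behavior of harmonic mappings}, Complex Variables Theory Appl., 41 (2000), pp.~63--80.

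\bibitem{Wil98} A.~S. Wilmshurst, \emph{The valence of harmonic polynomials}, Proc. Amer. Math. Soc., 126 (1998), pp.~2077--2081.

\end{thebibliography}

\end{document}
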